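\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{scal}}

\begin{document}

\title{\textbf{Independence of Brownian exit times and exit places, skew-products, and rigidity of Riemannian manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the Riemannian manifolds on which the time and the place at which Brownian motion leaves a small geodesic ball, centered at its starting point, are independent. This happens if and only if the function $\theta^{1/2}\Delta\theta^{-1/2}$ is radial, where $\theta$ is the volume density in normal coordinates. In particular, the absence of correlation for all small radii already implies independence. Additionally, we show that these metrics are real analytic, and we extend to them Szab\'o's theorem on harmonic manifolds: a compact simply connected manifold with this property is a symmetric space of rank one, unless it is $2$-connected and has nonzero third homology. Compact Lie groups show that the exception is needed. The locally symmetric examples are classified in all dimensions, and the compact simply connected ones in dimensions at most five.
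\end{abstract}

\section{Introduction}

The way in which Brownian motion leaves a small ball has long been used to probe the geometry of a Riemannian manifold (see \cite{gp, pinsky, liao}, and references therein). In Euclidean space, rotational symmetry makes the exit time from a ball independent of the exit place when the motion starts at the center. Pitt \cite{pitt}, answering a question of McKean, showed that this feature essentially singles out the centered balls among bounded domains. The same independence holds on harmonic manifolds, where the distance to the starting point is a diffusion even when there is no isotropy to account for it. It is then natural to ask \emph{which Riemannian manifolds have independent exit times and exit places for all small geodesic balls}.

This problem goes back to the work of K\^ozaki and Ogura \cite{ko}, Liao \cite{liao}, and Pinsky \cite{pinsky}. The results that we know of are of two kinds:
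\begin{description}
\item[(i)] \emph{Asymptotic expansions} of the joint law as the radius tends to zero \cite{ko, liao, pinsky, hughes95, hara}. Each order yields necessary conditions on the curvature, starting with the constancy of the scalar curvature. Hughes \cite{hughes95} showed that the conditions for asymptotic absence of correlation are weaker than those for harmonicity at the corresponding orders.
\item[(ii)] \emph{Explicit examples}. Hughes \cite{hughes92} found that independence holds on $S^3\times H^3$, which is not harmonic. He later proved \cite{hughes98} that on a product of spaces of constant curvature it can hold only if every factor is flat or has dimension three.
\end{description}

In this paper we give an exact necessary and sufficient condition, valid for every smooth metric, and we use it to obtain global classification results. We start in Section~\ref{skew} with a change of measure that turns Brownian motion into a skew-product over a Bessel process. This device is due to Elworthy and Truman \cite{et} and to Takahashi and Watanabe \cite{tw}, and transformations of this type have been applied to exit problems in \cite{hughes92, hara}. After the change of measure, the only link between the radial motion and the exit place is the potential $V=\theta^{1/2}\Delta\theta^{-1/2}$. In Section~\ref{characterization} we prove that \emph{independence holds if and only if $V$ is radial}. The main point is the necessity, which we obtain by varying the radius in the Green function, with no asymptotic expansion.

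Section~\ref{conjugate} is devoted to the geometric content of this condition. We show that the metric is real analytic, and that a generic conjugate point has multiplicity two unless it belongs to an entire sphere of conjugate points. In Section~\ref{global} we combine this with Morse theory to show that \emph{a compact simply connected manifold with the independence property is a symmetric space of rank one, unless it is $2$-connected and $H_3(M;\mathbb Z)\neq0$}. Szab\'o \cite{szabo} reached this conclusion for harmonic manifolds; we prove harmonicity and then use his theorem. Finally, in Section~\ref{examples} we determine all the locally symmetric spaces with the independence property, which extends \cite{hughes92, hughes98} and shows that the topological exception cannot be removed.

\section{Brownian motion in a normal ball as a skew-product}
\label{skew}

Let $(M,g)$ be a connected smooth Riemannian manifold of dimension $n\geq2$, and let $X$ be the Brownian motion, with generator $\frac12\Delta$ and law $P$, that starts at $x\in M$. Take a normal ball $B_R$ centered at $x$ and identify it with a ball in $T_xM$. We write $v=r\omega$, where $\omega$ belongs to the unit sphere $S\subset T_xM$, and we denote by $d\omega$ the uniform probability on $S$. For $0<r<R$, let $T_r$ be the first exit time of $X$ from $B_r$.

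The Riemannian volume is $\theta(v)\,dv$, with $\theta(0)=1$. We set
\[
w:=\theta^{1/2},\qquad V:=w\,\Delta(1/w),
\]
and refer to $V$ as the {\bfi potential} at $x$. A function is {\bfi radial} when it depends only on $r$. We recall that $M$ is {\bfi harmonic} when $\theta$ is radial near the origin for every $x\in M$. Consider the operator
\begin{equation}
\label{L}
\mathcal Lf:=w\,\Delta(f/w)-Vf=\Delta f-2\langle\nabla\log w,\nabla f\rangle=\partial_i\left(g^{ij}\partial_jf\right),
\end{equation}
where the last expression uses normal coordinates. Taking $f=w$ gives
\begin{equation}
\label{Lw}
\mathcal Lw=-Vw.
\end{equation}
By the Gauss Lemma,
\begin{equation}
\label{polar}
\mathcal L=\partial_r^2+\frac{n-1}{r}\,\partial_r+A_r,
\end{equation}
where $A_r$ is an elliptic operator on $S$ that annihilates the constants and is symmetric with respect to $d\omega$.

\begin{proposition}
\label{skew proposition}
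Let $0<r<R$ and let $Q$ be the law of the diffusion with generator $\frac12\mathcal L$, started at $x$ and stopped at $T_r$. Then:
\begin{description}
\item[(i)] Under $Q$, the process $|X|$ is a stopped Bessel process of dimension $n$. The direction $X_{T_r}/r$ has law $d\omega$ and is independent of $|X|$.
\item[(ii)] On the paths stopped at $T_r$,
\begin{equation}
\label{density}
dP=w(X_{T_r})\exp\left(\frac12\int_0^{T_r}V(X_t)\,dt\right)dQ.
\end{equation}
\end{description}
\end{proposition}

\noindent\textbf{Proof.\ \ }\textbf{(i)} Suppose that $\mathcal Lf=0$ in $B_\varepsilon$ and that $f$ is smooth up to the boundary. By (\ref{polar}), its spherical mean is a bounded solution of $m''+(n-1)m'/r=0$, and is hence constant. Therefore $X_{T_\varepsilon}/\varepsilon$ has law $d\omega$ under $Q$.

Write $\frac12A_r=Y_0+\frac12\sum_jY_j^2$, with vector fields on $S$ that depend smoothly on $r>0$. After time $T_\varepsilon$, the polar coordinates $(\rho,\Omega)$ of $X$ have the law of the solution of
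\[
d\rho=d\beta+\frac{n-1}{2\rho}\,dt,\qquad
d\Omega=Y_0(\rho,\Omega)\,dt+\sum_jY_j(\rho,\Omega)\circ dW^j,
\]
where the Brownian motions $\beta$, $W^j$ and the initial direction are independent. This system is a skew-product (see \cite{pr} and \cite[Definition 4.1]{lo}): the first equation can be solved on its own, and its solution never reaches zero. Conditionally on $\beta$, the exit time is deterministic and $\Omega$ is a diffusion with generator $\frac12A_{\rho_t}$, which preserves $d\omega$. Thus the exit direction is uniform and independent of the radial path after $T_\varepsilon$. The claim follows by letting $\varepsilon\to0$.

\noindent\textbf{(ii)} By (\ref{Lw}), the process $w(X_t)\exp(\frac12\int_0^tV(X_s)\,ds)$, stopped at $T_r$, is a $Q$-martingale. By Girsanov's theorem, using it as a density changes the generator to $\frac12\mathcal L+\langle\nabla\log w,\nabla\cdot\rangle=\frac12\Delta$. Since $T_r$ is almost surely finite under both laws, (\ref{density}) follows. \quad$\blacksquare$

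\section{Independence of the exit time and the exit place}
\label{characterization}

The density (\ref{density}) factorizes when the potential is radial. We now show that there is no other way to obtain independence.

\begin{theorem}[Characterization Theorem]
\label{main}
Let $B_R$ be a normal ball centered at $x\in M$. The following statements are equivalent:
\begin{description}
\item[(i)] For every $0<r<R$ and every $f\in C^\infty(\partial B_r)$, the random variables $T_r$ and $f(X_{T_r})$ are uncorrelated.
\item[(ii)] For every $0<r<R$, the random variables $T_r$ and $X_{T_r}$ are independent.
\item[(iii)] For every $0<r<R$, the path $(|X_{t\wedge T_r}|)_{t\geq0}$ is independent of $X_{T_r}$.
\item[(iv)] The potential $V=\theta^{1/2}\Delta\theta^{-1/2}$ is radial on $B_R$.
\end{description}
If these hold and $\varphi(r):=\int_Sw(r\omega)\,d\omega$, then $X_{T_r}/r$ has law $w(r\omega)\,d\omega/\varphi(r)$, and $|X|$ is, up to time $T_r$, a diffusion with generator
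\begin{equation}
\label{reduced}
\frac12\,\partial_\rho^2+\left(\frac{n-1}{2\rho}+\frac{\varphi'(\rho)}{\varphi(\rho)}\right)\partial_\rho.
\end{equation}
\end{theorem}

\noindent\textbf{Proof.\ \ }Assume \textbf{(iv)}. The density (\ref{density}) is then the product of a function of the exit place and a function of the radial path, and these two objects are independent under $Q$. This proves \textbf{(iii)} and gives the law of the exit place. Averaging (\ref{Lw}) over spheres, we obtain
\begin{equation}
\label{phi}
\varphi''+\frac{n-1}{r}\,\varphi'+V\varphi=0.
\end{equation}
The law of the radial path has density $\varphi(r)\exp(\frac12\int_0^{T_r}V\,dt)$ with respect to the Bessel law, so (\ref{reduced}) follows from (\ref{phi}) and Girsanov's theorem. Clearly \textbf{(iii)} implies \textbf{(ii)}, and \textbf{(ii)} implies \textbf{(i)}.

Assume now \textbf{(i)}. Let $G_r$ be the Dirichlet Green function of $-\Delta$ on $B_r$ with pole at $x$, and let $\mathcal H_r$ be the space of harmonic functions on $B_r$ that are smooth up to the boundary. For $r<R'<R$, the difference $G_{R'}-G_r$ is the element of $\mathcal H_r$ with boundary values $G_{R'}$. After a dilation to the unit ball, Schauder theory shows that it is jointly smooth in $(r,v)$ for $r>0$ and $|v|\leq r$. Hence
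\[
u_r:=\frac{\partial G_r}{\partial r}\qquad\text{and}\qquad\dot u_r:=\frac{\partial u_r}{\partial r}
\]
belong to $\mathcal H_r$; both derivatives are taken with respect to the radius of the ball, with $v$ fixed. Differentiating the identity $G_r(r\omega)=0$ shows that $u_r$ coincides on $\partial B_r$ with the Poisson kernel at $x$. Consequently $u_r>0$ and
\begin{equation}
\label{poisson}
\int_{\partial B_r}u_rf=f(x),\qquad f\in\mathcal H_r.
\end{equation}

For $f\in\mathcal H_r$, It\^o's formula applied to $tf(X_t)$ gives
\[
E\left[T_rf(X_{T_r})\right]=E\int_0^{T_r}f(X_t)\,dt=2\int_{B_r}G_rf,
\]
and we also have $E[f(X_{T_r})]=f(x)$. With $\tau(r):=\int_{B_r}G_r$, statement \textbf{(i)} therefore reads
\[
\int_{B_r}G_rf=\tau(r)f(x),\qquad f\in\mathcal H_r.
\]
Any $f\in\mathcal H_r$ restricts to an element of $\mathcal H_s$ for $s\leq r$, so we may differentiate this identity twice from the left. Using that $G_r$ vanishes on $\partial B_r$, and then (\ref{poisson}), we find
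\[
\int_{B_r}u_rf=\tau'(r)f(x),\qquad\int_{B_r}\dot u_rf=\left(\tau''(r)-1\right)f(x).
\]
The choice $f=1$ shows that $\tau'>0$. The function $\dot u_r-\frac{\tau''(r)-1}{\tau'(r)}u_r$ belongs to $\mathcal H_r$ and is orthogonal to $\mathcal H_r$ in $L^2(B_r)$, so it vanishes. Integrating this linear differential equation in $r$, we conclude that
\[
u_r=\gamma(r)\,u,
\]
where $\gamma>0$ and $u$ is a positive harmonic function on $B_R$ that does not depend on $r$.

It follows that $G_r(v)=u(v)\Gamma(|v|)$, with $\Gamma(\rho):=\int_\rho^r\gamma$. As $u$ and $G_r$ are both harmonic away from the origin, we have $\operatorname{div}(u^2\nabla\Gamma)=0$ there, that is,
\[
\partial_\rho\left(\rho^{n-1}\gamma(\rho)\,(\theta u^2)(\rho\omega)\right)=0.
\]
Thus the quotient $(\theta u^2)(\rho\omega)/(\theta u^2)(\rho\omega')$ does not depend on $\rho$. It tends to one as $\rho\to0$, and hence $\psi:=wu$ is radial. By (\ref{L}), $(\mathcal L+V)\psi=w\Delta u=0$, and (\ref{polar}) shows that $V=-\mathcal L\psi/\psi$ is radial. \quad$\blacksquare$

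\begin{definition}
We say that $M$ has the {\bfi independence property} if every $x\in M$ is the center of some normal ball on which the statements of Theorem~\ref{main} hold.
\end{definition}

\begin{remark}
\normalfont
The property is local, and so it passes to and from Riemannian coverings. Harmonic manifolds have it, by (\ref{Lw}) and (\ref{polar}). In general, the drift of $|X|$ in the filtration of $X$ depends on the direction, and (\ref{reduced}) describes $|X|$ only in its own filtration.
\end{remark}

\section{Analyticity and conjugate points}
\label{conjugate}

The independence property involves only small balls. In order to extract global information from it, we first show that it propagates along geodesics.

\subsection{Analytic continuation of the potential}

\begin{proposition}
\label{analytic}
A manifold with the independence property has constant scalar curvature, and its metric is real analytic in harmonic coordinates.
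\end{proposition}

\noindent\textbf{Proof.\ \ }We use the classical expansion \cite{gray}
\[
\log\theta(v)=-\tfrac16\Ric(v,v)-\tfrac1{12}(\nabla_v\Ric)(v,v)-\tfrac1{40}(\nabla^2_{v,v}\Ric)(v,v)-\tfrac1{180}\operatorname{tr}\left(R(\cdot,v)v\right)^2+O(|v|^5)
\]
in $V=-\frac12\Delta\log\theta+\frac14|\nabla\log\theta|^2$. Up to degree two, the gradient term and the difference between $\Delta$ and the Euclidean Laplacian contribute only quadratic forms in $v$ whose coefficients are quadratic in the curvature. The contracted Bianchi identity and the Ricci identity then yield
\[
V(v)=\tfrac16\scal+\tfrac16\nabla_v\scal+\tfrac1{40}\left(\nabla^a\nabla_a\Ric+3\nabla^2\scal+\mathcal Q\right)(v,v)+O(|v|^3),
\]
where all tensors are evaluated at $x$, and $\mathcal Q$ is a universal symmetric tensor that is quadratic in the curvature.

If $V$ is radial at every point, the linear term vanishes and $\scal$ is constant. The quadratic term is a multiple of $|v|^2$ and $\nabla^a\nabla_a\Ric$ has zero trace, so
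\[
\nabla^a\nabla_a\Ric=-\mathcal Q+\tfrac1n(\operatorname{tr}\mathcal Q)\,g.
\]
We now argue as DeTurck and Kazdan \cite{dk} do for Einstein metrics. In harmonic coordinates, $\Ric_{ij}$ equals $-\frac12g^{ab}\partial_a\partial_bg_{ij}$ plus terms of lower order. The last equation hence expresses $g^{ab}g^{cd}\partial_a\partial_b\partial_c\partial_dg_{ij}$ as an analytic function of the $3$-jet of $g$. This system is elliptic, and its smooth solutions are analytic \cite{morrey}. The transition maps between harmonic charts have harmonic components, so they are analytic too. \quad$\blacksquare$

\medskip

For the rest of this section, $M$ is complete and has the independence property, and $x\in M$ is fixed. We extend $\theta$ to an analytic function on $T_xM$, namely the determinant of $d_v\exp_x$ in orthonormal frames that are parallel along the geodesic with initial velocity $v$. Its zero set $Z$ consists of the {\bfi conjugate vectors}. We recall that the {\bfi multiplicity} $\dim\ker d_v\exp_x$ equals the order of vanishing of $\theta$ at $v$ along the ray through $v$. On $T_xM\setminus Z$ we use the metric $\exp_x^\ast g$ and the function $w=|\theta|^{1/2}$ to define $V$ and $\mathcal L$. Formulas (\ref{L})--(\ref{polar}) remain valid. Finally, consider the set
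\[
\Sigma:=\{r>0\mid rS\subset Z\},
\]
which has finitely many points in each bounded interval.

\begin{lemma}
\label{bounded}
The function $V$ is radial on $T_xM\setminus Z$. If $v\in Z$ and $|v|\notin\Sigma$, then $V$ is bounded near $v$.
\end{lemma}

\noindent\textbf{Proof.\ \ }The functions $\theta^2g^{ij}$ are analytic on $T_xM$, and hence, by (\ref{Lw}), so is $W:=\theta^4V$. For any orthogonal transformation $O$, the identity $W(v)\theta(Ov)^4=W(Ov)\theta(v)^4$ holds near the origin, and therefore everywhere. This is the first claim. If $|v|\notin\Sigma$, choose $\omega$ with $\theta(|v|\omega)\neq0$. The values of $V$ near $v$ are among its values near $|v|\omega$, where it is continuous. \quad$\blacksquare$

\subsection{The multiplicity of a regular conjugate vector}

A conjugate vector of multiplicity $k$ will be called {\bfi regular} if, in a neighborhood of it, $\theta$ is the product of $(r-r_0(\omega))^k$ and a nonvanishing analytic function, with $r_0$ analytic. A direction $\omega\in S$ is {\bfi generic} if all the conjugate vectors on its ray are regular.

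Almost every direction is generic. Indeed, near a vector of multiplicity $k$, the equation $\partial_r^{k-1}\theta=0$ defines a connected analytic graph $r=r_0(\omega)$. The nearby vectors of multiplicity $k$ form an analytic subset of this graph. Either that subset is the whole graph, and they are all regular, or their directions form a null set. For each $k$, countably many of these neighborhoods suffice.

\begin{proposition}
\label{multiplicity}
Let $v$ be a regular conjugate vector of multiplicity $k$.
\begin{description}
\item[(i)] The vector $v$ lies on an embedded $k$-sphere of regular conjugate vectors with the same length, multiplicity, and image under $\exp_x$. We call this sphere its {\bfi leaf}. The leaves form a smooth sphere bundle near each one of them.
\item[(ii)] If $|v|\notin\Sigma$, then $k=2$.
\item[(iii)] If $|v|=\ell\in\Sigma$, then $\exp_x(2\ell\omega)=x$ for all $\omega\in S$. If the loop of length $2\ell$ with initial direction $v/\ell$ is traversed backwards, its new initial direction $\omega'$ is such that $\ell\omega'$ belongs to the leaf of $v$.
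\end{description}
\end{proposition}

\noindent\textbf{Proof.\ \ }We begin by showing that $\ker d\exp_x$ is tangent to $Z$ at every regular conjugate vector $v$. For $k\geq2$ this is a theorem of Warner \cite[\S3]{warner}, valid on any Riemannian manifold. If $|v|\in\Sigma$, then $Z$ coincides with a centered sphere near $v$, and the claim follows from the Gauss Lemma. In the remaining case, $k=1$ and $|v|\notin\Sigma$. The adjugate matrix of $d_v\exp_x$ then has rank one, so $\theta^2g^{ij}=\xi^i\xi^j$ at $v$, for some vector $\xi$ that spans the kernel. Formula (\ref{Lw}) gives
\[
(\theta^4V)(v)=\tfrac54\left(d\theta(\xi)\right)^2.
\]
This vanishes by Lemma~\ref{bounded}, and so $\xi$ is tangent to $Z$.

\medskip

\noindent\textbf{(i)} By the above, the restriction of $\exp_x$ to $Z$ has constant rank $n-1-k$ near $v$. It therefore submerses a neighborhood $Z'$ of $v$ in $Z$, with connected fibers, onto a connected analytic submanifold $N\subset M$ of codimension $k+1$. By the Gauss Lemma, the length is constant on the fibers and descends to an analytic function $F$ on $N$.

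Let $\phi_t$ be the geodesic flow on the unit tangent bundle, and define the immersion $p(r\omega):=\phi_r(\omega)$. For $v'\in Z'$, the Gauss Lemma shows that the orthogonal projection of $p(v')$ onto $TN$ is $\nabla F$. Moreover, $p(v')\notin TN$, because the ray is transverse to $Z'$ and the kernel of $d\exp_x$ is tangent to it. Hence $b:=(1-|\nabla F|^2)^{1/2}$ is positive, and $p$ maps $Z'$ onto an open subset of the connected $(n-1)$-dimensional analytic manifold
\[
\mathcal S:=\left\{\nabla F(y)+b(y)\nu\ \middle|\ y\in N,\ \nu\perp T_yN,\ |\nu|=1\right\},
\]
which is a bundle of $k$-spheres over $N$. For $e\in\mathcal S$ with base point $y$, put $\omega(e):=\phi_{-F(y)}(e)$. This vector is based at $x$ when $e\in p(Z')$ and, by analyticity, for all $e\in\mathcal S$. We may thus define
\[
\Psi(e,\sigma):=(F(y)+\sigma)\,\omega(e)\in T_xM,\qquad\text{so that}\qquad\exp_x\Psi(e,\sigma)=\exp_y(\sigma e).
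\]
As $e\notin TN$, the map $p\circ\Psi(e,\sigma)=\phi_\sigma(e)$ is an immersion at $\sigma=0$. Therefore $\Psi$ is a local diffeomorphism there.

Take Fermi coordinates $(y',z)\in N\times\mathbb R^{k+1}$ around $y_0:=\exp_xv$, and write $z=s\nu'$ with $\nu'\in S^k$. The coordinates of $\exp_y(\sigma e)$ are
\[
y'=y+O(\sigma),\qquad z=\sigma\left(b(y)\nu+O(\sigma)\right),
\]
with smooth remainders. Consequently, the map $(y,\nu,\sigma)\mapsto(y',\nu',s)$, defined for $\sigma>0$, extends smoothly to $\sigma=0$, where it is the identity and $\partial s/\partial\sigma=b>0$. It is thus a diffeomorphism near the compact set $\{y_0\}\times S^k\times\{0\}$. In the variables $(y',\nu',s)$, the measure $\Psi^\ast dv$ has a smooth positive density, while the Riemannian volume has density $s^k$ times a smooth positive function. It follows that
\begin{equation}
\label{blowup}
1/w=s^{-k/2}\,c(y',\nu',s),
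\end{equation}
with $c$ smooth and positive up to $s=0$, \emph{for all} $\nu'\in S^k$. In particular, the analytic function $\theta\circ\Psi$ equals $\sigma^k$ times a nonvanishing function. Since $\partial_\sigma\Psi$ is radial, the vectors $\Psi(e,0)$ are regular and have multiplicity $k$. The leaves are the images of the fibers of $\mathcal S$ under $\Psi(\cdot,0)$, which is injective because $p\circ\Psi(e,0)=e$.

\medskip

\noindent\textbf{(ii)} In Fermi coordinates, $\Delta$ differs from the Euclidean Laplacian in $z$ by terms that lower the power of $s$ by at most one. Hence (\ref{blowup}) gives, with $c_0:=c(y_0,\cdot,0)$,
\[
\lim_{s\to0}s^2V(y_0,\cdot,s)=\frac{\Delta_{S^k}c_0}{c_0}+\frac{k(2-k)}4.
\]
The left hand side vanishes by Lemma~\ref{bounded}. Multiplying by $c_0>0$ and integrating over $S^k$, we obtain $k=2$.

\medskip

\noindent\textbf{(iii)} In this case $F\equiv\ell$, so $\mathcal S$ is the unit normal bundle of $N$ and contains $-e$ together with $e$. Thus
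\[
\phi_{2\ell}(\omega(e))=\phi_\ell(e)=-\omega(-e).
\]
This proves the claim about the reversed loop. It also shows that $\exp_x(2\ell\omega)=x$ on an open subset of $S$ and hence, by analyticity, on all of $S$. \quad$\blacksquare$

\section{The simply connected case}
\label{global}

Proposition~\ref{multiplicity} leaves two possibilities for the first conjugate vectors. Either they fill a sphere, which we will see makes $\theta$ radial, or they generically have multiplicity two, which can be detected in the topology of $M$.

\begin{theorem}[Rigidity Theorem]
\label{rigidity}
Let $M$ be a complete and simply connected manifold with the independence property. Then at least one of the following statements holds:
\begin{description}
\item[(a)] $M$ is a compact symmetric space of rank one.
\item[(b)] $M$ has no conjugate points, and is hence diffeomorphic to $\mathbb R^n$.
\item[(c)] $\pi_2(M)=0$ and $H_3(M;\mathbb Z)\neq0$.
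\end{description}
\end{theorem}

The proof rests on two propositions, in which $M$ is as in the theorem and $x\in M$ is fixed. We set $\ell:=\min\Sigma$, with $\ell=\infty$ if $\Sigma$ is empty, and $D:=\{v\in T_xM\mid|v|<\ell\}$.

\begin{proposition}
\label{parabolic}
If $\ell<\infty$ and $\theta$ has no zeros in $D$, then $\theta$ is radial.
\end{proposition}

\noindent\textbf{Proof.\ \ }We work on the Riemannian manifold $(D,\exp_x^\ast g)$. Let $\varphi$ be the average of $w$ over the orthogonal group. It is smooth and positive, and it satisfies (\ref{phi}) by Lemma~\ref{bounded}. By (\ref{L}), $u:=\varphi/w$ is then a positive harmonic function. Testing $\Delta u=0$ against $\chi^2/u$, where $\chi$ is Lipschitz with compact support in $D$, we get
\[
\int_D\chi^2|\nabla\log u|^2\,\theta\,dv\leq4\int_D|\nabla\chi|^2\,\theta\,dv.
\]
Let $\chi$ be one for $\ell-r\geq\varepsilon$, zero for $\ell-r\leq\varepsilon^2$, and affine in $\log(\ell-r)$ in between. As $\theta$ vanishes on $\partial D$, we have $\theta\leq C(\ell-r)$, and the right hand side is $O(1/|\log\varepsilon|)$. Letting $\varepsilon\to0$ shows that $u$ is constant. Hence $w=\varphi$ on $D$. \quad$\blacksquare$

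\begin{proposition}
\label{morse}
If $\theta$ has a zero in $D$, then $\pi_2(M)=0$ and $H_3(M;\mathbb Z)\neq0$.
\end{proposition}

\noindent\textbf{Proof.\ \ }We use the following facts from Morse theory \cite{milnor}. The index of a geodesic segment is the number of its interior conjugate points, counted with multiplicity. It is constant in any connected family of segments with constant nullity. If $y$ is a regular value of $\exp_x$, the loop space $\Omega M$ has the homotopy type of a CW complex with one cell of dimension $j$ for each geodesic of index $j$ from $x$ to $y$.

By hypothesis there is a nonconjugate vector in $D$ with positive index, so an open set of rays meets $Z\cap D$. On a generic one of these, the first conjugate vector has multiplicity two by Proposition~\ref{multiplicity}. The nonconjugate vectors of index two hence form a nonempty open set. In its image we can choose a regular value $y$ of $\exp_x$ that is reached only along generic directions, since these requirements discard a null set. At least one geodesic from $x$ to $y$ has index two, and all those shorter than $\ell$ have even index. We claim that
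\begin{equation}
\label{loops}
\pi_1(\Omega M)=0\qquad\text{and}\qquad H_2(\Omega M;\mathbb Z_2)\neq0.
\end{equation}
When $\ell=\infty$ all the cells have even dimension, and (\ref{loops}) is immediate.

Suppose that $\ell<\infty$. Write $\theta=(r-\ell)^k\theta_1$ near $\partial D$, with $\theta_1$ analytic and not identically zero on $\partial D$. The vector $\ell\omega$ is regular exactly when $\omega$ belongs to the open set $S':=\{\omega\mid\theta_1(\ell\omega)\neq0\}$. For $\omega\in S'$, let $\mu(\omega)$ be the index of the geodesic of length $\ell$ with direction $\omega$. The function $\mu$ is locally constant, and so it is constant along the leaves in $\partial D$.

By Proposition~\ref{multiplicity}~\textbf{(iii)}, all the geodesics of length $2\ell$ that start at $x$ are loops. They have nullity $n-1$, and hence a common index $I$. Along such a loop, a normal Jacobi field vanishes at one end if and only if it vanishes at the other. The conjugate points in $(\ell,2\ell)$ are therefore those of the reversed loop in $(0,\ell)$. With the notation of that proposition, we find
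\[
I=\mu(\omega)+k+\mu(\omega')=2\mu(\omega)+k,\qquad\omega\in S'.
\]
Thus $\mu$ is constant on $S'$, and the generic ray considered above shows that $\mu\geq2$. The geodesics from $x$ to $y$ that are longer than $\ell$ then have index at least $\mu+k\geq3$. In particular there are no $1$-cells, and $\pi_1(\Omega M)=0$.

It remains to see that the $3$-cells, if there are any, have zero boundary modulo two. Let $\eta$ be a geodesic of index three from $x$ to $y$, with direction $\omega$. Then $\mu=2$, $k=1$, and the last conjugate point on $\eta$ occurs at time $\ell$. The leaf $C$ of $\ell\omega$ is a circle. Every ray with direction in $S'$ meets $Z\cap D$ at exactly one vector, of multiplicity two, because two simple zeros of $\theta$ would persist on nearby generic rays. These vectors are consequently all regular.

For $\ell\omega_1\in C$, let $v_1$ be the first conjugate vector in the direction $\omega_1$, and let $v_2$ be any point in the leaf of $v_1$. Follow the geodesic in the direction of $v_2$ up to time $|v_1|$, then the geodesic with direction $\omega_1$ up to time $\ell$, and then $\eta$. These broken geodesics all have the length of $\eta$, which is the only unbroken one among them. They are parametrized by a closed $3$-manifold, namely a bundle of $2$-spheres over $C$. This is the Bott--Samelson cycle of $\eta$, in the case where the multiplicities are constant along the construction. In that case its fundamental class modulo two maps to the generator of the local homology of the energy at $\eta$ (see \cite{bs}, and \cite{wiesendorf} for the construction without a group action). The cell of $\eta$ hence has zero boundary modulo two, and (\ref{loops}) is proved.

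Finally, $\pi_2(M)\cong\pi_1(\Omega M)=0$, and Hurewicz's theorem gives
\[
H_3(M;\mathbb Z)\cong\pi_3(M)\cong\pi_2(\Omega M)\cong H_2(\Omega M;\mathbb Z).
\]
This group is nonzero by (\ref{loops}) and the universal coefficient theorem. \quad$\blacksquare$

\medskip

\noindent\textbf{Proof of Theorem \ref{rigidity}.\ \ }Suppose that \textbf{(c)} fails. By Proposition~\ref{morse}, $\theta$ has no zeros in $D$, for any $x\in M$. If $\ell=\infty$ at a point $x$, then $\exp_x$ is a covering map and $M$ is diffeomorphic to $\mathbb R^n$. If $\ell<\infty$ at $x$, then no geodesic from $x$ minimizes beyond time $\ell$, and $M$ is compact. The same alternative must therefore occur at all points. The first one gives \textbf{(b)}. In the second one, $M$ is harmonic by Proposition~\ref{parabolic}. Szab\'o's theorem \cite{szabo} states that a compact simply connected harmonic manifold is a symmetric space of rank one, and \textbf{(a)} follows. \quad$\blacksquare$

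\begin{corollary}
\label{compact}
Let $M$ be a closed manifold with finite fundamental group and universal covering $\widetilde M$. Suppose that $n\leq5$, or that $\pi_2(M)\neq0$, or that $H_3(\widetilde M;\mathbb Z)=0$. Then a metric on $M$ has the independence property if and only if it makes $\widetilde M$ a compact symmetric space of rank one.
\end{corollary}

\noindent\textbf{Proof.\ \ }Symmetric spaces of rank one are harmonic, so only the direct implication needs proof. Alternative \textbf{(b)} is excluded for $\widetilde M$ by compactness, and each of the two topological hypotheses excludes \textbf{(c)}. If $n=4$ or $n=5$, then \textbf{(c)} is excluded by Poincar\'e duality. If $n\leq3$, a leaf of dimension two would be an entire centered sphere. By Proposition~\ref{multiplicity}, no generic ray then meets $Z\cap D$. As in the proof of Proposition~\ref{morse}, this means that $\theta$ has no zeros in $D$, and we conclude as in the proof of Theorem~\ref{rigidity}. \quad$\blacksquare$

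\begin{remark}
\normalfont
In particular, in every dimension, the only metrics with the independence property on a sphere are the round ones. A closed simply connected K\"ahler manifold with the property is isometric to a complex projective space with a multiple of the Fubini--Study metric.
\end{remark}

\begin{remark}
\normalfont
Theorem~\ref{main} decides the property for any given metric, but we do not list, up to isometry, the manifolds that fall under \textbf{(b)} or \textbf{(c)}. The first of these classes contains all the noncompact simply connected complete harmonic manifolds, among them the nonsymmetric ones of Damek and Ricci \cite{dr}. The symmetric members of both classes are determined in the next section.
\end{remark}

\section{Examples}
\label{examples}

\subsection{Locally symmetric spaces}

We say that an irreducible symmetric space is of {\bfi group type} if it is a compact simple Lie group $K$ with a bi-invariant metric, or the noncompact dual $K_{\mathbb C}/K$ of such a group. The potential of these spaces is known to be constant; this fact underlies the exact semiclassical formulas for their heat kernels (see \cite{dowker}).

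\begin{theorem}
\label{symmetric}
A locally symmetric space has the independence property if and only if it has rank one or is locally a product of Euclidean spaces and spaces of group type, with arbitrary scalings of the factors. In the second case $V\equiv\frac16\scal$.
\end{theorem}

\noindent\textbf{Proof.\ \ }We may assume that $M$ is a simply connected symmetric space. Under Riemannian products, $\theta$ is multiplicative and $V$ is additive, and $V=0$ on Euclidean space.

Consider an irreducible factor of compact type, with maximal flat $\mathfrak a$ and positive restricted roots $\alpha$ of multiplicities $m_\alpha$. Near the origin of the Weyl chamber we have $\theta=\delta/\delta_0$, where $\delta:=\prod_\alpha(\sin\alpha)^{m_\alpha}$ and $\delta_0:=\prod_\alpha\alpha^{m_\alpha}$. On functions invariant under the isotropy group, the Laplacian acts as $\delta^{-1}\operatorname{div}_{\mathfrak a}(\delta\nabla_{\mathfrak a}\,\cdot)$. Hence
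\[
V=\delta_0^{-1/2}\Delta_{\mathfrak a}\delta_0^{1/2}-\delta^{-1/2}\Delta_{\mathfrak a}\delta^{1/2}.
\]
Set $\varrho:=\frac12\sum_\alpha m_\alpha\alpha$ and $\kappa_\alpha:=\frac14m_\alpha(m_\alpha+2m_{2\alpha}-2)|\alpha|^2$. We use the identity
\[
\delta^{-1/2}\Delta_{\mathfrak a}\delta^{1/2}=-|\varrho|^2+\sum_\alpha\frac{\kappa_\alpha}{\sin^2\alpha}
\]
(see \cite[Part I, \S2.1]{hs}), together with its scaling limit for $\delta_0$, to obtain
\begin{equation}
\label{roots}
V=|\varrho|^2+\sum_\alpha\kappa_\alpha\left(\frac1{\alpha^2}-\frac1{\sin^2\alpha}\right).
\end{equation}
For a factor of noncompact type, $|\varrho|^2$ is replaced by $-|\varrho|^2$ and $\sin$ by $\sinh$.

We recall from \cite[Chapter X]{helgason} that $m_{2\alpha}$ is odd whenever $\alpha$ and $2\alpha$ are both roots, and that the spaces of group type are exactly those whose multiplicities all equal two. If all the nonflat factors are of group type, every $\kappa_\alpha$ vanishes. Then $V$ is constant, equal to $V(0)=\frac16\scal$, and Theorem~\ref{main} applies. The spaces of rank one are harmonic.

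Conversely, suppose that $M$ has rank at least two and that some nonflat factor is not of group type. That factor has a root $\alpha$ such that $m_\alpha\neq2$ and $2\alpha$ is not a root, so that $\kappa_\alpha\neq0$. Let now $\mathfrak a$ be a maximal flat of the whole of $M$. By (\ref{roots}), $V$ extends to a meromorphic function on $\mathfrak a_{\mathbb C}$. Its polar set is a locally finite union of hyperplanes, and it contains $\{\alpha=\pi\}$, or $\{\alpha=i\pi\}$ in the noncompact case. If $V$ were radial near the origin, the connected group $SO(\mathfrak a)$ would preserve the polar set, and hence each of these hyperplanes. This is impossible because $\dim\mathfrak a\geq2$. \quad$\blacksquare$

\subsection{Lie groups and products of spaces of constant curvature}

The only simply connected spaces of constant curvature that are of group type are $S^3=SU(2)$ and $H^3$. Theorem~\ref{symmetric} therefore contains the result of \cite{hughes98} and its converse: a product of two or more spaces of constant curvature has the independence property if and only if each factor is flat or three-dimensional.

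On $K\times(K_{\mathbb C}/K)$, with dual metrics on the two factors, we have $V=0$. By (\ref{phi}) and (\ref{reduced}), the distance to the starting point is then a Bessel process within a normal ball, so the exit time has its Euclidean law and is independent of the exit place. The case $K=SU(2)$ is the example in \cite{hughes92}.

Finally, $S^3\times S^3$ and $SU(3)$ are compact, simply connected, and have the independence property, but their rank is two. Hence alternative \textbf{(c)} cannot be removed from Theorem~\ref{rigidity}, even for irreducible Einstein manifolds, and the bound $n\leq5$ in Corollary~\ref{compact} is optimal.

\end{document}
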